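# GAUGING OF SEMISIMPLE WZW MODELS BY THEIR NON-REDUCTIVE SUBGROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the vector gauging of the WZW model of a real semisimple group by an arbitrary connected subgroup, on which the invariant form may be degenerate. For the Killing form we find all unimodular subgroups that leave one degree of freedom, as $E(2)$ does in $SO(3,1)$. Each is attached to a parabolic subgroup $P$ and gives a linear dilaton together with an abelian topological sector. When the kernel of the modular character of $P$ is gauged, the rank of this sector is the index of the Lie algebra of $P$. The target is therefore a line exactly when that algebra is Frobenius. We give the exact central charge of these models. We also bring every vector gauging with at most one time direction to a normal form, and obtain single-time backgrounds governed by non-abelian Toda potentials.

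## 1 Introduction

Since the two dimensional black hole was obtained as a gauged WZW model [1], cosets of non-compact groups have been a main source of string backgrounds. The single-time cosets with a reductive gauge group were enumerated in [2]. When the invariant form is degenerate on the gauged subgroup, the usual counting of dimensions fails. The model $SL(2,R)/E(1)$ has a one dimensional target with a linear dilaton [3]. Ghezelbash [4] found the same for $SO(3,1)/E(2)$ by direct computation, and stated without derivation that it holds for $SO(n,1)/E(n-1)$. For maximal nilpotent subgroups of the classical groups, the loss of dimensions was traced in [5] to independent left and right gauge symmetries. Klimčík and Tseytlin [6] gauged nilpotent subgroups of split groups and obtained single-time backgrounds related to abelian Toda theories. Null gauging was later connected with the tensionless limit [7].

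These works treat particular subgroups. In this article we allow any connected subgroup of a real semisimple group, and ask which gaugings leave one degree of freedom, which leave at most one time direction, and what theories result. The first question contains the result of [4] as one case. Its answer also shows that the statement about $SO(n,1)/E(n-1)$ needs a correction for $n\ge4$, where the gauge fields cannot all be integrated out and a topological sector remains.

In section two we find the gauge symmetry, dimension and signature of a general vector gauging. In section three we classify the models with one degree of freedom and compute their actions. In section four we find the topological sector and the exact central charge of the main family, and apply the result to the Lorentz groups. In section five we treat the models with at most one time direction. The gauge fixing of section three is justified in the appendix.

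## 2 VECTOR GAUGING OF $G/H$ WZW MODEL FOR ARBITRARY $H$

Let $G$ be a connected linear real semisimple group. Let $\langle\ ,\ \rangle$ be a non-degenerate invariant symmetric form on its Lie algebra $\mathfrak g$, with the level included. We call the form *standard* if it is a combination of the Killing forms of the simple ideals with positive coefficients.

We work locally on the worldsheet, with $z=\sigma^1+i\sigma^2$ and $\int=\int d\sigma^1d\sigma^2$. Two actions are called *equivalent* if, for $g$ in an open dense subset of $G$, they are related by gauge fixing, invertible local changes of variables, and the addition or elimination of auxiliary fields.

The WZW action $S(g)$ has kinetic term $\frac1{2\pi}\int\langle g^{-1}\partial g,g^{-1}\bar\partial g\rangle$ and obeys [8]

$$S(g_1g_2)=S(g_1)+S(g_2)+\frac1\pi\int\langle g_1^{-1}\partial g_1,\bar\partial g_2\,g_2^{-1}\rangle .\tag{2.1}$$

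For a connected subgroup $H$ with Lie algebra $\mathfrak h$, the vector gauged action is

$$S(g,A,\bar A)=I(g,A,\bar A)+\frac1\pi\int\langle A,\bar A\rangle,\qquad A,\bar A\in\mathfrak h,\tag{2.2}$$

$$I(g,A,\bar A)=S(g)+\frac1\pi\int\Big(\langle A,\bar\partial g\,g^{-1}\rangle-\langle\bar A,g^{-1}\partial g\rangle-\langle A,\mathrm{Ad}_g\bar A\rangle\Big).\tag{2.3}$$

Put $A^u=u^{-1}(A+\partial)u$ and $\bar A^v=v^{-1}(\bar A+\bar\partial)v$. Two applications of (2.1) give, for any $G$-valued $u$ and $v$,

$$I(ugv^{-1},A,\bar A)=I(g,A^u,\bar A^v)+S(u)+S(v^{-1})+\frac1\pi\int\Big(\langle A,\bar\partial u\,u^{-1}\rangle+\langle\bar A,\partial v\,v^{-1}\rangle\Big).\tag{2.4}$$

For $u=v\in H$ the extra terms cancel the variation of $\langle A,\bar A\rangle$. This is the usual gauge invariance.

Now let $\mathfrak h_0=\mathfrak h\cap\mathfrak h^\perp$. It is an ideal of $\mathfrak h$, and we call its connected group $H_0$. Take $v=1$ and $u\in H_0$. The extra terms in (2.4) vanish, and $\langle A^u,\bar A\rangle=\langle A,\bar A\rangle$ because $A^u-A\in\mathfrak h_0$. The gauge group is therefore

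$$F=\{(u,v)\in H\times H:\ uv^{-1}\in H_0\}.\tag{2.5}$$

For nilpotent null $H$ this is the symmetry found in [5]. Gaugings by isotropic subgroups of a double, such as $F\subset G\times G$, also underlie the dressing cosets of [9].

The equation of motion of $\bar A$ says that the current $\mathcal J=g^{-1}\partial g+\mathrm{Ad}_g^{-1}A-A$ lies in $\mathfrak h^\perp$. The stress tensor is proportional to $\langle\mathcal J,\mathcal J\rangle$, so it is a non-degenerate quadratic form on

$$\mathfrak q=\mathfrak h^\perp/\mathfrak h_0,\qquad D=\dim\mathfrak q=\dim G-\dim H-\dim H_0.\tag{2.6}$$

We call $D$ the number of degrees of freedom. We call the signature $(D_+,D_-)$ of $\mathfrak q$ the signature of the gauging, with $D_-$ counting the time directions. We next check that these agree with the geometric notions whenever there is a sigma model.

The term quadratic in the gauge fields is $M_g(A,\bar A)$, where

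$$M_g(X,Y)=\langle X,(1-\mathrm{Ad}_g)Y\rangle,\qquad X,Y\in\mathfrak h.\tag{2.7}$$

We call the gauging *regular* if $M_g$ is non-degenerate for generic $g$. In that case a tangent vector $X=dg\,g^{-1}$ is uniquely $X=Z+(1-\mathrm{Ad}_g)Y$ with $Z\in\mathfrak h^\perp$ and $Y\in\mathfrak h$. The equation of $A$ sets $\bar A$ equal to minus the $Y$-component of $\bar\partial g\,g^{-1}$. Substituting this in (2.2), we find the metric

$$ds^2=\langle X,X+2\mathrm{Ad}_gY\rangle=\langle Z+Y,Z+Y\rangle-\langle Y,Y\rangle=\langle Z,Z\rangle.\tag{2.8}$$

Its kernel is $\mathfrak h_0\oplus(1-\mathrm{Ad}_g)\mathfrak h$, which is the tangent space of the $F$-orbit. Each tangent space of the target is thus isometric to $\mathfrak q$.

The one-loop dilaton, coupled as $\frac1{4\pi}\int\sqrt h\,R^{(2)}\Phi$, is as usual

$$\Phi=-\tfrac12\ln|\det M_g|.\tag{2.9}$$

For $(u,v)\in F$ we have $M_{u^{-1}gv}(X,Y)=M_g(\mathrm{Ad}_uX,\mathrm{Ad}_vY)$. Hence $\Phi$ is gauge invariant exactly when $H$ is unimodular. The same condition is familiar from non-abelian duality [10].

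To describe a general $\mathfrak h$, choose a real parabolic subalgebra $\mathfrak p=\mathfrak l\oplus\mathfrak n$ that is minimal among those containing $\mathfrak h$. We allow $\mathfrak p=\mathfrak g$. Here $\mathfrak l$ is a Levi factor, $\mathfrak n=\mathfrak p^\perp$ is the nilpotent radical, and the group is $P=LN$. Define

$$\mathfrak s=\text{the projection of }\mathfrak h\text{ to }\mathfrak l,\qquad\mathfrak n'=\mathfrak h\cap\mathfrak n,\qquad\mu=\dim\mathfrak n-\dim\mathfrak n'.\tag{2.10}$$

By minimality, $\mathfrak s$ lies in no proper parabolic subalgebra of $\mathfrak l$. The Borel–Tits theorem [11] says that a real algebraic subgroup of a reductive group lies in a proper real parabolic subgroup if its unipotent radical is non-trivial. So the algebraic hull of $\mathfrak s$ is reductive. A subalgebra contains the derived algebra of its hull [12], and therefore $\mathfrak s$ is reductive too.

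Let $n_\pm$ count the positive and negative directions of a subspace. Elementary linear algebra gives $D_\pm=n_\pm(\mathfrak g)-n_\pm(\mathfrak h)-\dim\mathfrak h_0$. Since $\mathfrak n=\mathfrak p^\perp$, the form on $\mathfrak h$ is pulled back from $\mathfrak s$. Writing $\mathfrak s_0=\mathfrak s\cap\mathfrak s^\perp$, we get

$$n_\pm(\mathfrak g)=n_\pm(\mathfrak l)+\dim\mathfrak n,\qquad n_\pm(\mathfrak h)=n_\pm(\mathfrak s),\qquad\dim\mathfrak h_0=\dim\mathfrak s_0+\dim\mathfrak n'.$$

Combining these relations, we have shown the following.

**Result 1.** *A regular vector gauging has a target of dimension $D$ and signature $(D_+,D_-)$. For every vector gauging, regular or not,*

$$D_\pm(G/H)=D_\pm(L/S)+\mu,\tag{2.11}$$

*where $S\subset L$ is the connected group with the reductive Lie algebra $\mathfrak s$.*

In particular $\mu\le\min(D_+,D_-)$. Thus a small number of time directions forces $H$ to contain almost all of $N$.

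## 3 VECTOR GAUGING WITH ONE DEGREE OF FREEDOM

In this section we first find all unimodular $H$ with $D=1$ for a standard form, and then compute their actions.

By (2.11), $D=1$ gives $\mu=0$. So $\mathfrak h=\mathfrak s\oplus\mathfrak n$ and $D(L/S)=1$. Write $\mathfrak l=\mathfrak l'\oplus\mathfrak z$, where $\mathfrak l'=[\mathfrak l,\mathfrak l]$ and $\mathfrak z$ is the centre. Let $\mathfrak s'$ be the projection of $\mathfrak s$ to $\mathfrak l'$.

We claim that the form is non-degenerate on $\mathfrak s'$. This algebra lies in no proper parabolic subalgebra of $\mathfrak l'$, so its algebraic hull is reductive. The centre of the hull is compact, because the centralizer of a non-trivial split torus lies in a proper parabolic subgroup. By Mostow's theorem [13], a reductive algebraic subalgebra is stable under some Cartan involution $\theta$ of $\mathfrak l'$. This $\theta$ preserves the derived algebra of the hull and fixes its compact centre pointwise, so it preserves $\mathfrak s'$. A standard form obeys $\langle X,\theta X\rangle<0$ for $X\ne0$, and the claim follows.

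The orthogonal complement $\mathfrak c$ of $\mathfrak s'$ in $\mathfrak l'$ is then non-degenerate and orthogonal to $\mathfrak h$. It embeds in $\mathfrak q$, so $\dim\mathfrak c\le1$. If $\mathfrak c$ were a line, $\mathfrak s'$ would act trivially on it, since it preserves a non-zero form there. Then $\mathfrak c$ would be central in the semisimple algebra $\mathfrak l'$, which is impossible. So $\mathfrak s'=\mathfrak l'$, and $\mathfrak s$ contains $[\mathfrak s,\mathfrak s]=\mathfrak l'$. We conclude that

$$\mathfrak h=\mathfrak l'\oplus\mathfrak z'\oplus\mathfrak n,\qquad\mathfrak z'\subset\mathfrak z.\tag{3.1}$$

Here $P\ne G$, since otherwise $D=0$.

Define $\rho(X)=\frac12\mathrm{tr}_{\mathfrak n}\,\mathrm{ad}X$ for $X\in\mathfrak p$, and use the form to identify $\rho$ with an element of $\mathfrak z$. It is a non-zero element of the split part of $\mathfrak z$, so $|\rho|^2=\langle\rho,\rho\rangle>0$. The algebra (3.1) is unimodular exactly when $\mathfrak z'$ is orthogonal to $\rho$. It then has $D=1$ exactly when $\rho$ spans $\mathfrak q$. With complements taken in $\mathfrak z$, the two conditions read

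$$\mathfrak z'^\perp\cap\rho^\perp\ \subset\ \mathfrak z'\ \subset\ \rho^\perp.\tag{3.2}$$

The choice $\mathfrak z'=\rho^\perp$ always solves (3.2). It gives the subgroup $H_P$ with Lie algebra

$$\mathfrak h_P=\{X\in\mathfrak p:\ \rho(X)=0\}.\tag{3.3}$$

This is the only solution when the form is definite on $\rho^\perp$. That is the case if $G$ is split or if $P$ is maximal, and so for all groups of real rank one.

We now compute the action. From here on we use only (3.1), (3.2) and $|\rho|^2\ne0$, so the form need not be standard. If $|\rho|^2<0$, the boson found below is timelike.

We complexify the fields and gauge transformations. Choose a Cartan subalgebra $\mathfrak t\subset\mathfrak l_{\mathbb C}$ and positive roots that include the roots of $\mathfrak n_{\mathbb C}$. Let $w_G$ and $w_L$ be the longest elements of the Weyl groups of $\mathfrak g_{\mathbb C}$ and $\mathfrak l_{\mathbb C}$. Put $x=w_Gw_L$, and let $\dot x\in G_{\mathbb C}$ represent it. In the appendix we show that a generic $g$ can be brought to the form

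$$g=e^\tau\dot x,\qquad\tau\in\mathfrak t,\tag{3.4}$$

and that $M_g$ is then non-degenerate on the root components of $\mathfrak h_{\mathbb C}$. This gauge is a twisted version of the abelianization of [14], suggested by the orbit decompositions of [15].

The root components of the gauge fields have no source and do not mix with the Cartan components, so they vanish on shell. What remains is

$$S=\frac1\pi\int\Big(\tfrac12\langle\partial\tau,\bar\partial\tau\rangle+\langle a,\bar\partial\tau\rangle-\langle x\bar a,\partial\tau\rangle+\langle a,(1-x)\bar a\rangle\Big),\tag{3.5}$$

with $a,\bar a\in\mathfrak t'=\mathfrak t\cap\mathfrak h_{\mathbb C}$. By (3.2), the orthogonal complement of $\mathfrak t'$ in $\mathfrak t$ is $\mathbb C\rho\oplus\mathfrak t_0$, where $\mathfrak t_0=\mathfrak t'\cap\mathfrak t'^\perp$.

The right null space of the last term of (3.5) is

$$K=\{Y\in\mathfrak t':\ (1-x)Y\in\mathbb C\rho\oplus\mathfrak t_0\},\qquad r=\dim K.\tag{3.6}$$

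For $Y\in K$ write $xY=Y+\epsilon\rho+Y_0$ with $Y_0\in\mathfrak t_0$. Then $\langle xY,xY\rangle=\langle Y,Y\rangle+\epsilon^2|\rho|^2$. Since $x$ is an isometry, $\epsilon=0$, that is

$$(1-x)K\subset\mathfrak t_0.\tag{3.7}$$

It follows that $xK$ lies in $\mathfrak t'$ and is orthogonal to $(1-x)\mathfrak t'$. So $xK$ is the left null space.

The remaining gauge transformations shift $\tau$ by elements of $\Gamma=\mathfrak t_0+(1-x)\mathfrak t'$. By (3.6) and (3.7), $\rho\notin\Gamma$ and

$$\dim\Gamma=\dim\mathfrak t_0+\dim\mathfrak t'-r=\dim\mathfrak t-1-r.$$

Both $\Gamma$ and $\rho$ are orthogonal to $xK$, so $\Gamma\oplus\mathbb C\rho=(xK)^\perp$. Any complement $\Psi$ of this space is therefore dual to $xK$. We fix the gauge by

$$\tau=\varphi\,\rho/|\rho|+\psi,\qquad\psi\in\Psi.$$

Split $a=b+a'$ and $\bar a=x^{-1}\bar b+\bar a'$. Here $b,\bar b\in xK$, while $a'$ and $\bar a'$ lie in complements of the two null spaces. The fields $b,\bar b$ occur only in $\langle b,\bar\partial\psi\rangle-\langle\bar b,\partial\psi\rangle$. By shifting them we remove every other term that contains a derivative of $\psi$. After this $a'$ occurs only in $\langle a',(1-x)\bar a'\rangle$, and it sets $\bar a'=0$. We obtain

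$$S=\frac1{2\pi}\int\partial\varphi\,\bar\partial\varphi+\frac1\pi\int\langle\psi,\partial\bar b-\bar\partial b\rangle.\tag{3.8}$$

The second term is an abelian BF theory of rank $r$. It is topological and forces $\psi$ to be constant.

To find the dilaton, let $t=\exp(\varphi\rho/|\rho|)$. This element acts trivially on $\mathfrak l$, so $M_{tg}(X,Y)=M_g(\mathrm{Ad}_t^{-1}X,Y)$. The determinant of the root block therefore depends on $\varphi$ only through $\det_{\mathfrak n}\mathrm{Ad}_t^{-1}=e^{-2|\rho|\varphi}$. The Cartan block is constant. Applying (2.9) to the fields that were integrated out gives

$$\Phi=|\rho|\,\varphi+\Phi_0(\psi).\tag{3.9}$$

When $r=0$ the gauging is regular. Since $\rho\in\mathfrak h^\perp$, equation (2.8) then shows directly on the real group that $\varphi$ is the arc length along the flow $g\to tg$.

**Result 2.** *For a standard form, the unimodular subgroups with one degree of freedom are exactly those given by (3.1) and (3.2), with $P$ a proper parabolic subgroup. With complex gauge transformations allowed, each model is equivalent to a free boson with a linear dilaton of slope $|\rho|$, together with an abelian BF theory of rank $r$. The gauging is regular, with a one dimensional real target, if and only if $r=0$.*

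## 4 VECTOR GAUGING OF $G/H_P$ WZW MODEL

In this section we compute $r$ and the central charge for the subgroups (3.3). The form is arbitrary, subject to $|\rho|^2\neq0$.

Here $\mathfrak t_0=0$, so by (3.7) $K$ consists of the vectors in $\rho^\perp$ fixed by $x$. Let $\delta$ and $\delta_L$ be the half sums of positive roots of $\mathfrak g_{\mathbb C}$ and $\mathfrak l_{\mathbb C}$, so that $\rho=\delta-\delta_L$. From $w_G\delta=-\delta$ and $w_L\delta=\delta-2\delta_L$ we get

$$(1-x^{-1})\delta=2\rho.\tag{4.1}$$

Every fixed vector of $x$ is therefore orthogonal to $\rho$, and $K=\ker(1-x)$.

Let $E_G$ and $E_L$ be the $(-1)$-eigenspaces of the involutions $w_G$ and $w_L$. They are the spans of the Kostant cascades of $\mathfrak g_{\mathbb C}$ and $\mathfrak l_{\mathbb C}$. A vector is fixed by $x$ exactly when its orthogonal projections to $E_G$ and $E_L$ agree. Hence $K=(E_G\cap E_L)\oplus(E_G+E_L)^\perp$, and

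$$r=\operatorname{rank}\mathfrak g_{\mathbb C}+\dim E_G+\dim E_L-2\dim(E_G+E_L).\tag{4.2}$$

The *index* of a Lie algebra is the least dimension of a coadjoint stabilizer, and an algebra of index zero is called *Frobenius*. By the Tauvel–Yu–Joseph formula [16], the right side of (4.2) is the index of $\mathfrak p$.

We quantize in the usual two steps. The null symmetry $N\times N\subset F$ is imposed by BRST reduction in each chiral sector, and $S$ is then removed by the coset construction [17]. In our conventions the currents obey

$$J_X(z)J_Y(0)\sim-\frac{\langle X,Y\rangle}{z^2}+\frac{J_{[X,Y]}(0)}z .$$

Let $\kappa$ be the Killing form of $\mathfrak g$, and put

$$\langle\ ,\ \rangle_*=\langle\ ,\ \rangle-\tfrac12\kappa.\tag{4.3}$$

We assume that this form is non-degenerate, and that the vector $\rho_*\in\mathfrak z$ dual to $\rho$ under it has norm $|\rho|_*^2\ne0$.

We use the following known property of the Kazama–Suzuki construction for $G/L$ [18]. Introduce ghosts of weights $(1,0)$ for $\mathfrak n$. The currents $\hat J_X$, $X\in\mathfrak l$, with their ghost terms included, are BRST closed. They form a current algebra with double pole $-\langle X,Y\rangle+\mathrm{tr}_{\mathfrak n}(\mathrm{ad}X\,\mathrm{ad}Y)$. The twisted $N=2$ stress tensor

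$$T_{\mathfrak g}+T_{\rm ghost}-\hat T_{\mathfrak l}-\partial\hat J_{\rho_*}\tag{4.4}$$

is BRST exact, where $T_{\mathfrak g}$ and $\hat T_{\mathfrak l}$ are the Sugawara tensors.

Now $\mathfrak l=\mathfrak s\oplus\mathbb R\rho_*$ is a sum of ideals. On $\mathfrak z$ the double pole is $-\langle\ ,\ \rangle_*$, so the currents of the two ideals commute. The current $j=\hat J_{\rho_*}/|\rho|_*$ obeys $j(z)j(0)\sim-1/z^2$. Removing $\hat T_{\mathfrak s}$ from $\hat T_{\mathfrak l}+\partial\hat J_{\rho_*}$ leaves

$$T=-\tfrac12:\!j^2\!:+\,|\rho|_*\,\partial j,\qquad c=1+12|\rho|_*^2.\tag{4.5}$$

As a check, the Freudenthal–de Vries formula gives $c_{\mathfrak g}=\dim\mathfrak g+12|\delta|_*^2$ and $\hat c_{\mathfrak s}=\dim\mathfrak s+12|\delta_L|_*^2$. Since $\rho$ is orthogonal to $\delta_L$, the count $c_{\mathfrak g}-2\dim\mathfrak n-\hat c_{\mathfrak s}$ agrees with (4.5).

**Result 3.** *The topological sector of $G/H_P$ has rank $r=\operatorname{ind}\mathfrak p$. The model is a one dimensional sigma model if and only if $\mathfrak p$ is Frobenius. For every $P$, the stress tensor and central charge are given by (4.5), exactly in the level.*

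**The Lorentz groups.** For $G=SO(n,1)$ there is one class of proper parabolic subgroups, and $H_P=E(n-1)$. By Result 2 this is, up to conjugacy, the only unimodular subgroup with $D=1$ for the Killing form. Take an orthonormal basis of $\mathfrak t$ that begins with the boost. Then $x=\mathrm{diag}(-1,1,\dots,1)$ for even $n$, and $x=\mathrm{diag}(-1,1,\dots,1,-1)$ for odd $n$.

Let $\langle X,Y\rangle=\frac k2\mathrm{tr}XY$ in the vector representation. The unit boost has squared $*$-norm $k-n+1$, and $\rho$ takes the value $(n-1)/2$ on it. Hence

$$r=\Big\lfloor\frac n2\Big\rfloor-1,\qquad c=1+\frac{3(n-1)^2}{k-n+1}.\tag{4.6}$$

The target is a line for $n=2$ and $n=3$, which are the cases computed in [3] and [4]. For $n=3$, setting $\varphi=-2\sqrt k\ln t$ gives the action $\frac{2k}\pi\int\partial t\,\bar\partial t/t^2$ of [4]. It also gives $-2\Phi=4\ln t$, which is the dilaton in the normalization used there. For $n\ge4$, $\det M_g$ vanishes identically.

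**The non-standard form.** On $so(3,1)=sl(2,C)$ take $\langle X,Y\rangle=2k\,\mathrm{Re}[(1+i\lambda)\mathrm{tr}XY]$. Inverting this form on the diagonal matrices gives $|\rho|^2=1/[k(1+\lambda^2)]$. The metric is then $k(1+\lambda^2)d\Phi^2$, with the factor $1+\lambda^2$ found in [4]. The shift (4.3) replaces $k(1+i\lambda)$ by $k(1+i\lambda)-2$, so

$$c=1+\frac{12(k-2)}{(k-2)^2+k^2\lambda^2}.\tag{4.7}$$

**The special linear groups.** Let $G=SL(p+q,R)$ with the form $k\,\mathrm{tr}XY$, and let $P$ have diagonal blocks of sizes $p$ and $q$. Then $H_P=(SL(p,R)\times SL(q,R))\ltimes\mathbb R^{pq}$. The element $x$ is the permutation $i\mapsto i+q$ modulo $p+q$, which has $\gcd(p,q)$ cycles. Also $2\rho$ is $q$ times the trace on the first block minus $p$ times the trace on the second. Hence

$$r=\gcd(p,q)-1,\qquad c=1+\frac{3pq(p+q)}{k-p-q}.\tag{4.8}$$

For coprime $p$ and $q$, a coset of dimension $pq+1$ gives a one dimensional sigma model. The number of lost dimensions is thus unbounded, even when there is no topological sector.

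## 5 VECTOR GAUGING WITH AT MOST ONE TIME DIRECTION

We return to an arbitrary form and an arbitrary $H$, with the data (2.10). All fields and gauge transformations in this section belong to the real group. We first derive a normal form for the action, using the first order variables of the Wakimoto construction [19], and then apply (2.11).

After conjugation, $P$ is the standard parabolic subgroup of a set $\Pi$ of simple restricted roots. Let $w\in G$ represent the longest element of the restricted Weyl group, and put $\Pi^*=-w\Pi$. We call $P$ *self-opposite* if $\Pi=\Pi^*$. Every $P$ is self-opposite unless the restricted root system has a component of type $A_n$ $(n\ge2)$, $D_{2n+1}$ or $E_6$.

Let $\tilde LU$ be the standard parabolic subgroup of $\Pi\cap\Pi^*$, so that $\mathfrak n\subset\mathfrak u\subset\mathfrak p$. Write $X=X_-+X_0+X_+$ according to $\mathfrak g=\mathfrak u^-\oplus\tilde{\mathfrak l}\oplus\mathfrak u$. The map $\mathrm{Ad}_w$ exchanges $\mathfrak u$ with $\mathfrak u^-$ and restricts to an automorphism $\sigma$ of $\tilde{\mathfrak l}$. On the open dense Bruhat cell we have uniquely

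$$g=u\,m\,w\,v^{-1},\qquad u,v\in U,\quad m\in\tilde L.\tag{5.1}$$

The algebra $\mathrm{Ad}_{mw}\mathfrak l$ is the Levi subalgebra of $\Pi^*$. A root of $\mathfrak u^-\cap\mathfrak l$ lies in the span of $\Pi$ but not in that of $\Pi\cap\Pi^*$, so it is not in the span of $\Pi^*$. Therefore

$$\langle\mathfrak u^-\cap\mathfrak l,\ \mathrm{Ad}_{mw}\mathfrak l\rangle=0.\tag{5.2}$$

Choose a linear section $\iota:\mathfrak s\to\mathfrak h$. Write $A=\iota(a)+A'$ and $\bar A=\iota(\bar a)+\bar A'$, with $a,\bar a\in\mathfrak s$ and $A',\bar A'\in\mathfrak n'$. Put $B=\iota(a)^u$ and $\bar B=\iota(\bar a)^v$. Both lie in $\mathfrak p$, so $B_-,\bar B_-\in\mathfrak u^-\cap\mathfrak l$.

We insert (5.1) in (2.4). We have $S(u)=S(v^{-1})=0$ because $\mathfrak u$ is null, and the term $\langle B_-,\mathrm{Ad}_{mw}\bar B_-\rangle$ vanishes by (5.2). Using also $\mathfrak n\perp\mathfrak p$, we find

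$$S=S_0-\frac1\pi\int\big\langle B_++\mathrm{Ad}_u^{-1}A',\ \mathrm{Ad}_{mw}(\bar B_++\mathrm{Ad}_v^{-1}\bar A')\big\rangle,\tag{5.3}$$

$$S_0=I(m,B_0,\sigma\bar B_0)+\frac1\pi\int\Big(\langle a,\bar a\rangle+\langle a,\bar\partial u\,u^{-1}\rangle+\langle\bar a,\partial v\,v^{-1}\rangle\Big).\tag{5.4}$$

For $X,\bar X\in\mathfrak u$, the term $-\langle X,\mathrm{Ad}_{mw}\bar X\rangle$ results from eliminating auxiliary fields $\beta,\bar\beta\in\mathfrak u^-$ in

$$\langle\bar\beta,X\rangle+\langle\beta,\bar X\rangle+\langle\bar\beta,\mathrm{Ad}_{mw}\beta\rangle .$$

After this replacement in (5.3), $A'$ and $\bar A'$ are multipliers for algebraic constraints. We get

$$S=S_0+\frac1\pi\int\Big(\langle\bar\beta,B_+\rangle+\langle\beta,\bar B_+\rangle+\langle\bar\beta,\mathrm{Ad}_{mw}\beta\rangle\Big),\qquad\bar\beta\perp\mathrm{Ad}_u^{-1}\mathfrak n',\quad\beta\perp\mathrm{Ad}_v^{-1}\mathfrak n'.\tag{5.5}$$

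Since $\mathfrak n'\subset\mathfrak h_0$, the symmetry (2.5) lets us take $u$ and $v$ in $N'\backslash U$, where $N'=\exp\mathfrak n'$. The constraints say that $\bar\beta$ and $\beta$ are covectors on this space. So (5.5) is the WZW model of $\tilde L$ coupled to $\beta\gamma$ systems, and only gauge fields of the reductive algebra $\mathfrak s$ remain.

If $P$ is self-opposite, then $U=N$, $\tilde L=L$, $B_0=a$ and $\bar B_0=\bar a$. In this case $S_0$ becomes

$$S^\sigma_{L/S}=I(m,a,\sigma\bar a)+\frac1\pi\int\langle a,\bar a\rangle.\tag{5.6}$$

This is the WZW model of $L$ gauged by $m\to s^{-1}m\,\sigma(s)$.

**The case $\mu=0$.** The constraints put $\beta$ and $\bar\beta$ in $\mathfrak u^-\cap\mathfrak l$, and the $\beta\bar\beta$ interaction vanishes by (5.2). If $P$ is self-opposite, then $\beta=\bar\beta=0$ and only (5.6) remains. The form $M_{mw}$ is then block diagonal on $\mathfrak s\oplus\mathfrak n$. Its second block has determinant proportional to $e^{-2\rho(m)}$, where $\rho(m)=\frac12\ln|\det_{\mathfrak n}\mathrm{Ad}_m|$. So the gauging is regular exactly when (5.6) is, and then

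$$\Phi=\Phi_{L/S}+\rho(m).\tag{5.7}$$

**The case $\mu=1$.** A subalgebra of codimension one in a nilpotent algebra contains its derived algebra. So $\mathfrak n'=\mathfrak n\cap f^\perp$ for a non-zero $f\in\mathfrak n^-$ orthogonal to $[\mathfrak n,\mathfrak n]$, where $\mathfrak n^-$ is the opposite radical. Choose $E\in\mathfrak n$ with $\langle f,E\rangle=1$, and take $\iota(a)=a+\eta(a)E$. The space $\iota(\mathfrak s)\oplus\mathfrak n'$ is a subalgebra exactly when, for some character $\chi$ of $\mathfrak s$,

$$[a,f]=-\chi(a)f,\qquad\eta([a_1,a_2])=\chi(a_1)\eta(a_2)-\chi(a_2)\eta(a_1).\tag{5.8}$$

For self-opposite $P$ we put $u=e^{yE}$, $v=e^{\bar yE}$, $\beta=\xi f$ and $\bar\beta=\bar\xi f$. Then (5.5) reads

$$S=S^\sigma_{L/S}+\frac1\pi\int\Big(\bar\xi\,\nabla y+\xi\,\bar\nabla\bar y+V(m)\,\xi\bar\xi\Big),\qquad V(m)=\langle f,\mathrm{Ad}_{mw}f\rangle,\tag{5.9}$$

where

$$\nabla y=\partial y+\chi(a)y+\eta(a),\qquad\bar\nabla\bar y=\bar\partial\bar y+\chi(\bar a)\bar y+\eta(\bar a).$$

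The function $V$ has the form of a non-abelian Toda potential [20]. Where $V\ne0$, eliminating $\xi$ and $\bar\xi$ turns the integrand into $-V^{-1}\nabla y\,\bar\nabla\bar y$.

Suppose that $\chi=\eta=0$, that $V$ is not identically zero, and that (5.6) is regular. Then (5.9) is a chiral null model [21] with transverse space $L/S$. To find its dilaton, note that $\mathrm{Ad}_u$ and $\mathrm{Ad}_v$ now act unipotently on $\mathfrak h$, so $\det M_g=\det M_{mw}$. By Cramer's rule, the minor of $\langle X,\mathrm{Ad}_{mw}Y\rangle$ on $\mathfrak n'$ is a constant times $V$ times its determinant on $\mathfrak n$. Hence

$$\Phi=\Phi_{L/S}+\rho(m)-\tfrac12\ln|V(m)|.\tag{5.10}$$

By (2.11), no other value of $\mu$ can occur when $D_-\le1$.

**Result 4.** *Every vector gauged model is equivalent to (5.5). Those with at most one time direction fall into two classes.*

*(i) The algebra is $\mathfrak h=\mathfrak s\oplus\mathfrak n$, and the reductive coset $L/S$ has the same signature as $G/H$. The $\beta\bar\beta$ interaction is absent, and for self-opposite $P$ the model is the coset (5.6). All Euclidean gaugings are in this class.*

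*(ii) The algebra is given by data $(f,\chi,\eta)$ obeying (5.8), the reductive coset $L/S$ is Euclidean, and $G/H$ has one more space direction and one time direction. For self-opposite $P$ the model is (5.9).*

As an example of the second class, take $G=Sp(2n,R)$ with the form $k\,\mathrm{tr}XY$. Let $L=GL(n,R)$, embedded as $\mathrm{diag}(m,(m^T)^{-1})$. Then $\mathfrak n$ consists of the symmetric upper right blocks $X$, on which $m$ acts by $X\to mXm^T$. Let $H$ be the semidirect product of $SO(n)$ with the traceless $X$. We may take

$$f=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Then $\sigma$ is the identity on $so(n)$, $\chi=\eta=0$, and $V=-k\,\mathrm{tr}\,mm^T$.

The coset $GL(n,R)/SO(n)$ is regular. Indeed, at $m=\mathrm{diag}(d_i)$ its form (2.7) is diagonal, with entries proportional to $(d_i-d_j)^2/d_id_j$. We obtain

$$S=S_{GL(n)/SO(n)}+\frac1{\pi k}\int\frac{\partial y\,\bar\partial\bar y}{\mathrm{tr}\,mm^T},\tag{5.11}$$

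$$\Phi=\Phi_{GL(n)/SO(n)}+\frac{n+1}2\ln|\det m|-\frac12\ln\mathrm{tr}\,mm^T.\tag{5.12}$$

The target has dimension $\frac12n(n+1)+2$ and exactly one time direction. For $n=1$ the group $H$ is trivial, and we correctly recover the $SL(2,R)$ WZW model with constant dilaton.

## 6 CONCLUSIONS

The reduction of $SO(3,1)/E(2)$ to a line rests on two separate facts. There is one degree of freedom because $E(2)$ is the kernel of the modular character of a parabolic subgroup. There is no topological sector because that parabolic subalgebra is Frobenius. The first fact holds for all Lorentz groups, but the second fails from $SO(4,1)$ on. BF theories have recently been found on the special loci where $M_g$ degenerates in cosets with a non-degenerate gauged algebra [22]. In our models with $r>0$ the degeneracy occurs at every point.

Result 1 also accounts for the infinite boost limit studied in [4]. Take a standard form, with Cartan involution $\theta$ and minimal parabolic subalgebra $\mathfrak m\oplus\mathfrak a\oplus\mathfrak n$. The maximal compact subalgebra is spanned by $\mathfrak m$ and the elements $X+\theta X$ with $X\in\mathfrak n$. Conjugation by $e^{b\rho}$ leaves the model unchanged for finite $b$. As $b\to\infty$ the subalgebra tends to $\mathfrak m\oplus\mathfrak n$, and by (2.11) $D$ drops to the real rank of $G$.

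The single-time models of [6] have the form (5.9) with $L$ abelian and $S$ trivial. It was noted there that the non-abelian Toda analogues obtained by nilpotent gauging have several time directions. In (5.11) the extra time directions are removed by also gauging a compact group that fixes $f$. Result 4 shows that, for self-opposite $P$, reductive cosets and the models (5.9) exhaust the single-time vector gaugings.

Our equivalences are local, and the dilatons are computed at one loop. The exact quantum statement (4.5) concerns the stress tensor of $G/H_P$. We have not determined spectra or the global form of the topological sector.

## 7 APPENDIX

Here we justify the gauge (3.4). All algebras are complexified. Let $\mathfrak g_R$ be the sum of the root spaces, and put $\mathfrak h_R=\mathfrak h\cap\mathfrak g_R$. The roots fall into three sets: those of $\mathfrak l$, called $R_L$; those of $\mathfrak n$, called $R_N$; and $-R_N$. By (3.1), $\mathfrak h_R$ is spanned by the root spaces of $R_L\cup R_N$, and its orthogonal complement in $\mathfrak g_R$ is $\mathfrak n$.

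The element $w_L$ preserves $R_N$ and reverses the signs of the roots in $R_L$, while $w_G$ reverses all signs. So $x$ preserves the sign of each root in $R_L$ and reverses the sign of every other root.

Let $g=e^\tau\dot x$, and let $Y=\sum Y_\alpha\in\mathfrak h_R$ be a null vector of $M_g$ on $\mathfrak h_R$. Then $(1-\mathrm{Ad}_g)Y\in\mathfrak n$. In components,

$$Y_\alpha=0\quad(\alpha\in-R_N),\qquad Y_{x\alpha}=\mathrm{Ad}_gY_\alpha\quad(x\alpha\notin R_N).\tag{7.1}$$

We consider each cycle of $x$ on the roots separately.

Suppose first that the cycle lies in $R_L$. Its roots all have the same sign, so their sum $\gamma$ is non-zero. Following (7.1) around the cycle gives $Y_\alpha=Ce^{\gamma(\tau)}Y_\alpha$, where the constant $C$ depends only on $\dot x$. For generic $\tau$ this forces $Y_\alpha=0$.

Suppose next that the cycle does not lie in $R_L$. Along it, the sign turns negative exactly after a root of $R_N$, and turns positive exactly after a root of $-R_N$. So roots of both kinds occur, and they alternate. Cut the cycle just before each root of $R_N$. Each piece then contains a root of $-R_N$, where $Y$ vanishes. Within a piece, (7.1) relates successive components by invertible maps, so all of them vanish.

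Thus $Y=0$, and $M_g$ is non-degenerate on $\mathfrak h_R$ for generic $\tau$. Equivalently, $1-\mathrm{Ad}_g$ maps $\mathfrak h_R$ injectively to $\mathfrak g_R/\mathfrak n$. These two spaces have the same dimension, so

$$\mathfrak g=\mathfrak t\oplus\mathfrak n\oplus(1-\mathrm{Ad}_g)\mathfrak h_R.\tag{7.2}$$

Let $F_1$ be the algebraic group generated by $N\times N$ and the diagonal copy of $[L,L]$. It is contained in the complexified gauge group, because $\mathfrak n\subset\mathfrak h_0$ and $\mathfrak l'\subset\mathfrak h$. By (7.2), the map

$$F_1\times e^{\mathfrak t}\to G_{\mathbb C},\qquad(u,v,e^\tau)\mapsto u\,e^\tau\dot x\,v^{-1}$$

is a submersion for generic $\tau$. The image of this locus contains a Zariski open set, and that set meets the real group $G$ in an open dense subset. Local sections of the submersion give the gauge transformations that bring $g$ to the form (3.4).
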